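# Tree Drawings with Few Slopes: A Sharp Threshold for Area

Claude

*Autonomous unpublished manuscript*

## Abstract

A tree of maximum degree $\Delta$ has a planar straight-line drawing with $\lceil\Delta/2\rceil$ slopes. For constant $\Delta$, it also has one on a grid of linear area. We study how far these two goals are compatible, and find that the area exponent falls from 2 to 1 when the number of slopes passes $\Delta$. For any constants $\varepsilon,\gamma>0$ and every sufficiently large constant $\Delta$, we show that

1. some trees of size $n$ require area $\Omega(n^{2-\gamma})$ in every drawing with at most $(1-\varepsilon)\Delta$ slopes, however the slopes are chosen;
2. every tree has a drawing with $\lceil\Delta/2\rceil$ slopes and area $O(n^{2+\gamma})$;
3. every tree has a drawing with $(1+\varepsilon)\Delta$ slopes and area $O(n^{1+\gamma})$.

Furthermore, for all $\Delta$,

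4. every tree has a drawing with $2\Delta$ slopes and area $n(\Delta\log n)^{O(1)}$, and a drawing with $O(\Delta\log^*n)$ slopes and area $\Delta^{O(1)}n$.

## 1 Introduction

Area and the number of edge slopes are two standard measures of the quality of a graph drawing. In this paper, a *drawing* places the vertices at distinct points of a grid $\{1,\ldots,W\}\times\{1,\ldots,H\}$ and the edges on straight segments, without crossings or overlaps. Its *area* is $WH$. Trees are unordered, and drawings need not be upward. We write $n$ for the size of the tree and $\Delta\ge3$ for a bound on its degrees. Logarithms are in base 2 unless indicated.

### 1.1 Drawing trees in small area

Garg and Rusu [11, 12] obtained linear area for binary trees and, more generally, for trees of bounded degree. For arbitrary degree, Chan [5] reduced the classical $O(n\log n)$ bound [14] to $n2^{O(\sqrt{\log\log n\log\log\log n})}$. See [8] for a survey. These algorithms come with no bound on the number of slopes.

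### 1.2 Drawing trees with few slopes

At most two edges at a vertex can share a slope, so $\lceil\Delta/2\rceil$ slopes may be necessary. Dujmović, Eppstein, Suderman, and Wood [9] showed that this many always suffice for trees, without regard to area.

Area has been studied mainly for a few particular sets of slopes. With two slopes, Chan [5] achieved area $n2^{O(\log^*n)}$ for binary trees, and Covella, Frati, and Patrignani [7] achieved $O(n^{1.576})$ for ternary trees. Bachmaier et al. [1] considered the hexagonal grid. The closest precedent for our lower bound is due to Bachmaier and Matzeder [2], who proved a $\Theta(n^{1.129})$ bound for complete 7-ary trees on the octagonal grid. Other superlinear bounds assume a restricted drawing style [1, 4].

For large degree, Klawitter and Zink [13] drew directed trees upward with few slopes in exponential area. Recently, Bekos et al. [3] studied how many slopes are needed for polynomial area, in drawings of planar graphs with bends.

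**New results.** Let $A(n,\Delta,k)$ be the worst-case area needed to draw a tree with at most $k$ slopes, where the slopes may be chosen after seeing the tree. Define the *area exponent*
$$\alpha(\Delta,k)=\limsup_{n\to\infty}\frac{\log A(n,\Delta,k)}{\log n}.$$
Our main result is
$$\lim_{\Delta\to\infty}\alpha(\Delta,\lceil\kappa\Delta\rceil)=\begin{cases}2&\text{if }1/2\le\kappa<1,\\ 1&\text{if }\kappa>1.\end{cases}$$
Thus the minimum number of slopes forces nearly quadratic area, and the exponent does not improve appreciably until that number is doubled. With $2\Delta$ slopes, the exponent is exactly 1 for every $\Delta$. (See Table 1.)

| slopes | trees | area | |
|---|---|---|---|
| unrestricted | constant $\Delta$ | $\Theta(n)$ | [11, 12] |
| 2 | $\Delta=3$ | $n2^{O(\log^*n)}$ | [5] |
| 2 | $\Delta=4$ | $O(n^{1.576})$ | [7] |
| 4 (octagonal) | complete 7-ary | $\Theta(n^{1.129})$ | [2] |
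| $\lceil\Delta/2\rceil$ to $(1-\varepsilon)\Delta$ | large constant $\Delta$ | $\Omega(n^{2-\gamma})$, $O(n^{2+\gamma})$ | **new** |
| $(1+\varepsilon)\Delta$ | large constant $\Delta$ | $O(n^{1+\gamma})$ | **new** |
| $2\Delta t$ | any $\Delta$ | $n(\Delta\log^{(t)}n)^{O(1)}$ | **new** |
| $O(\log^*n)$ | constant $\Delta$ | $\Theta(n)$ | **new** |

*Table 1: Worst-case area of straight-line tree drawings. Here $\log^{(t)}$ is the $t$-fold iterated logarithm, truncated below at 2.*

The threshold is asymptotic in $\Delta$. In particular, we do not settle the area of orthogonal drawings of ternary trees. Nor do we decide whether a constant number of slopes permits exactly linear area.

Section 2 treats fewer than $\Delta$ slopes. Section 3 gives the algorithm for $2\Delta$ or more slopes, and Section 4 modifies it to use only $(1+\varepsilon)\Delta$.

**Techniques.** With fewer than $\Delta$ slopes, many edges at a vertex of degree $\Delta$ come in opposite pairs. A subtree then protrudes on both sides of every line through its root, and it must be far from its parent to fit between neighboring edges. Trapping a subtree between monotone paths is in the spirit of the minimum-side bound of [7]. The main difficulty is that the slopes can be spaced arbitrarily, so Euclidean length need not grow at the right rate. We measure length instead by a function adapted to the slopes and invariant under area-preserving linear maps.

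The algorithms use several known ideas: heavy paths and chains, exchanging the roles of width and height [5, 12], subtrees in a row [14], subtrees in private sectors [10], and shelf packing [6]. What is new is a way to fill a rectangle almost completely using prescribed slopes, and a way to draw a subtree entirely on one side of its parent edge. The second is what becomes possible above the threshold.

## 2 Drawings with Fewer than $\Delta$ Slopes

### 2.1 Preliminaries

For vectors $a,b$, write $[a,b]=|\det(a,b)|$. In a drawing of a rooted tree, a vertex $v$ *reaches $z$ across* a nonzero vector $f$ if, on each side of the line $v+\mathbb Rf$, it has a child $w$ with $[f,w-v]\ge z$.

**Fact 2.1.** *Let $a,b,c$ be children of $v$ lying strictly on the same side of $v+\mathbb Rf$, with the edge $vb$ between $va$ and $vc$. If $a,b,c$ all reach $z$ across $f$, then $[f,b-v]\ge z$.*

*Proof.* Choose coordinates in which $v$ is the origin, $[f,\cdot]=|y|$, and $a,b,c$ have $y>0$. Suppose $y(b)<z$. Extend each of $va$ and $vc$ by a child edge that gains at least $z$ in $y$. We obtain two $y$-monotone paths that meet only at $v$ and reach the line $y=z$. Together with this line, they bound a region containing $b$. But $b$ has a child with $y<0$, and the edge to that child must cross one of the paths. ∎

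In all our algorithms, the tree is rooted at a leaf. Each internal vertex designates one child with a largest subtree as *heavy*. The subtrees at its other children, at most $\Delta-2$ in number, are its *light subtrees*. The *hub* of a vertex consists of the vertex and its light subtrees. Following heavy children from the root of a subtree of size $N$ gives its *heavy path*; every light subtree along this path has size at most $N/2$.

### 2.2 An observation about directions

Fix $\Delta/2\le k<\Delta$, and put
$$r=\Delta-k,\qquad G=\frac{r^2}{64k}.$$
Assume $G\ge1$, so that $64\le r\le k$.

Directions (lines through the origin) form a circle of length $\pi$. Let $\Sigma$ be any set of $k$ directions. Set $m=\lfloor r/2\rfloor$, and cut the circle at $J=\lceil k/m\rceil\ge2$ directions outside $\Sigma$, into open arcs that each contain at most $m$ members of $\Sigma$. For a vector $g$ whose direction lies in the arc with end directions $p,q$, define
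$$\nu(g)=\sqrt{\frac{[g,p]\,[g,q]}{[p,q]}}.$$
This does not depend on the vectors chosen to represent $p$ and $q$. It is homogeneous of degree 1 in $g$. It is unchanged if an area-preserving linear map is applied to $g$ and the arcs together.

Given $g$, represent every other direction by its unique vector $x$ with $\det(g,x)=1$. These vectors form a line, which we identify with $\mathbb R$ so that $[x,x']=|x-x'|$. The directions outside the arc of $g$ then form an interval, of length
$$\ell=\nu(g)^{-2}.\tag{1}$$

**Observation 2.2.** *Let $S\subseteq\Sigma$ with $|S|\ge r-1$, and let $g$ lie in an arc. Some other arc contains three consecutive directions of $S$ whose outer two, suitably named $f$ and $u$ and represented as above, satisfy*
$$\nu(f)/[f,u]\ \ge\ G\,\nu(g).$$

*Proof.* Some arc other than that of $g$ contains
$$s\ \ge\ \frac{r-1-m}{J-1}\ \ge\ \frac{(r-2)(r-1)}{4k}\ \ge\ \frac{r^2}{5k}$$
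members of $S$. In particular $s\ge13$. This arc is an interval $(p,p+\lambda)$ with $\lambda\le\ell$. Write its points as $x=p+\lambda\sin^2\theta$ with $0<\theta<\pi/2$, so that $\nu(x)=\frac12\sqrt\lambda\sin2\theta$.

By the pigeonhole principle, some three consecutive members of $S$ have outer parameters $\theta,\theta'$ with $\delta=|\theta-\theta'|\le\pi/(s-2)$. Let $f$ be the outer one with the larger $\nu$, and let $u$ be the other. Then
$$[f,u]=\lambda\sin(\theta+\theta')\sin\delta,$$
$$\nu(f)\ \ge\ \tfrac14\sqrt\lambda\,(\sin2\theta+\sin2\theta')\ =\ \tfrac12\sqrt\lambda\,\sin(\theta+\theta')\cos\delta.$$
Since $\delta<\pi/4$, we have $\tan\delta\le4\delta/\pi$. Hence
$$\frac{\nu(f)}{[f,u]}\ \ge\ \frac1{2\sqrt\lambda\tan\delta}\ \ge\ \frac{s-2}{8\sqrt\ell}\ \ge\ G\,\nu(g).\qquad∎$$

### 2.3 The lower bound

**Theorem 2.3.** *For constants $\Delta/2\le k<\Delta$, we have $A(n,\Delta,k)=\Omega(n^{2\log_\Delta G})$, where $G=(\Delta-k)^2/(64k)$.*

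*Proof.* We may assume $G\ge1$. Let $T_h$ be the rooted tree whose internal vertices all have degree $\Delta$ and whose leaves all have depth $h$. Take a drawing of $T_h$ with slopes in a set $\Sigma$ of size $k$, and define $\nu$ as above.

At an internal vertex $v$, at least $r$ slopes are used twice. So the set $S(v)$ of slopes used by two *child* edges of $v$ has size at least $r-1$.

We claim that a vertex $v$ of height $j\ge1$ reaches $G^{j-1}\nu(g)$ across $g$, for every $g$ lying in an arc.

- **Case 1: $j=1$.** Take two directions $x,x'\in S(v)$ outside the arc of $g$. On either side of $v+\mathbb Rg$, there are child edges $\pm\beta x$ and $\pm\beta'x'$ with $\beta,\beta'>0$. These are nonparallel integer vectors, so $1\le\beta\beta'[x,x']\le\beta\beta'\ell$. By (1), $\max\{\beta,\beta'\}\ge\nu(g)$. As $[g,\beta x]=\beta$ and $[g,\beta'x']=\beta'$, the claim follows.

- **Case 2: $j\ge2$.** Obtain $f$ and $u$ from Observation 2.2 with $S=S(v)$. Let $b=v\pm\beta u$ be either child of $v$ in direction $u$. On the side of $v+\mathbb Rf$ containing $b$, the vertex $v$ has one child edge for each direction in $S(v)\setminus\{f\}$. In angular order, $vb$ is the second of these from one end, so it lies between two others. By induction, all children of $v$ reach $G^{j-2}\nu(f)$ across $f$. Fact 2.1 gives $\beta[f,u]\ge G^{j-2}\nu(f)$, and therefore $[g,b-v]=\beta\ge G^{j-1}\nu(g)$. The two choices of $b$ lie on opposite sides of $v+\mathbb Rg$.

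Now let the drawing have area $A$. Apply an area-preserving map that puts it inside a square of side $\sqrt A$. After this map, some arc has angle $\varphi\ge\pi/J$. Its unit bisector $g$ satisfies $\nu(g)^2=\frac12\tan(\varphi/2)\ge\pi/(4J)$. By the claim, some edge at the root has length at least $G^{h-1}\nu(g)$. Hence $2A\ge G^{2h-2}\pi/(4J)$.

Finally, $T_h$ has at most $\Delta^{h+1}$ vertices. Take $h=\lfloor\log_\Delta n\rfloor-1$ and attach a path at a leaf to bring the size to $n$. ∎

If $k\le(1-\varepsilon)\Delta$, then $G\ge\varepsilon^2\Delta/64$. If $\Delta-k>8\Delta^{3/4}$, then $G>\sqrt\Delta$. This gives:

**Corollary 2.4.** *For $\Delta/2\le k\le(1-\varepsilon)\Delta$, we have $\alpha(\Delta,k)\ge2-2\log_\Delta(64/\varepsilon^2)$. Moreover, $\alpha(\Delta,k)>1$ whenever $\Delta/2\le k<\Delta-8\Delta^{3/4}$.*

### 2.4 A matching algorithm

From now on, the $y$-axis points down.

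**Theorem 2.5.** *For every $\gamma\in(0,1)$ and every sufficiently large constant $\Delta$, every tree has a drawing with $k=\lceil\Delta/2\rceil$ slopes and with width and height $O(n^{1+\gamma})$.*

*Proof.* Choose a rational $\tau\le1/10$ with $(1+\tau)2^{-\gamma}+3\tau\le1$, and let $\lambda=\tau/10$. Choose $q$ with $160\gamma^{-1}q^{-\gamma/2}\le\tau$. Let $k$ be large enough that
$$\mu:=160\gamma^{-1}k^{-\gamma/2}<\tau\lambda^q/2.$$

The slopes are $\sigma_0=0$, then $\sigma_i=\lambda^i$ for $1\le i\le q$, and, for $q<i<k$, the number $\sigma_i=(1+i^{-\gamma/2})/2$ rounded to a multiple of $k^{-3}$. Let $g_i$ be the distance from $\sigma_i$ to the nearest other slope. For large $k$,
$$g_i\ge\tfrac\gamma{20}\,i^{-1-\gamma/2}\quad(q<i<k),\qquad g_i\ge\tfrac\gamma{20}\,k^{-1-\gamma/2}\quad(\text{all }i).$$
Let $D$ be a common denominator of the slopes, and put $F(N)=(2D/\tau)N^{1+\gamma}$.

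We show by induction that a subtree of size $N$ can be drawn in $[-\mu F(N),F(N)]^2$, with its root at the origin. In addition, any one prescribed leftward ray from the root, with one of the $k$ slopes, can be kept free for the parent edge.

Consider a vertex $u$ on the heavy path, placed temporarily at the origin. Let its light subtrees have sizes $n_1\ge n_2\ge\cdots$. Put $s_i=F(n_i)$ and $s=F(\sum n_i)$, so that $s_i\le s/i^{1+\gamma}$ and $\sum s_i\le s$.

To *isolate* subtree $i$ on a ray of slope $\sigma_j$, put its root on the ray, with $|x|$ the least multiple of $D$ that is at least $6s_i/g_j$. Rotate its drawing by $180^\circ$ if the ray points left. All points of the subtree then satisfy $|x|,|y|\le8s_i/g_j$ and $|y/x-\sigma_j|<g_j/2$. So it meets no other ray from $u$ with one of our slopes, and no other isolated subtree.

The hub of $u$ is drawn as follows.

1. For $q<i<k$, isolate subtree $i$ on the rightward ray of slope $\sigma_i$. These subtrees lie in $(0,\tau s]^2$.
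2. There are at most $k-1$ subtrees with $i\ge k$. Isolate them on distinct leftward rays, avoiding the ray of the parent edge. They lie in $[-\mu s,0)\times[-\mu s,\mu s]$.
3. For $i\le q$, put the root of subtree $i$ at $(x_i,\lambda^ix_i)$. Here $x_i$ is the least multiple of $D$ for which the box of this subtree is strictly to the right of $x=\tau s$ and of the previous box. The row ends by $x=\tau s+(1+\tau)\sum s_i\le2s$. The top of box $i$ has $y\ge\lambda^i\tau s-\mu s>2\lambda^{i+1}s$. So the $x$-axis and the edges to later boxes pass above it.

Place the hubs in disjoint vertical strips, with the heavy path along the $x$-axis. Allowing 2 units per hub for spacing, the drawing ends by
$$x=(\mu+\tau)F(N)+(1+\tau)2^{-\gamma}F(N)+2N\ \le\ F(N),$$
since light subtrees have size at most $N/2$. Its $y$-coordinates lie between $-\mu F(N)$ and $(2\lambda+\frac12)F(N)$. ∎

*Remark.* We have not optimized constants, and Theorem 2.3 says nothing about two or three slopes.

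## 3 Drawings with $2\Delta$ or More Slopes

We now draw each part of the tree in a rectangle whose area is almost proportional to its size. The slope sets in this section and the next are closed under reciprocals. Hence a drawing may be *turned* (rotated by $180^\circ$) or *transposed* (by exchanging $x$ and $y$).

### 3.1 Preliminaries

A *cell* is an axis-parallel rectangle with integer corners, side lengths $W$ and $H$, and area $A=WH$. A *chain of length $m\ge2$* consists of consecutive vertices $u_1,\ldots,u_m$ of a heavy path, together with their hubs. A *piece* is a subtree, a hub, or a chain. Its *size* is its number of vertices. We require the following of a drawing of a piece in a cell.

- A subtree has its root at the top left corner.
- A hub has its root at the top left corner, and everything else in the interior.
- A chain has $u_1$ on the top side and $u_m$ on the bottom side. The top side is empty to the left of $u_1$, and the bottom side is empty to the right of $u_m$.

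Let $q$ be a positive integer and let $\eta\le1/(30q)$. In this section,
$$q=\Delta,\qquad\eta=\eta(A)=\frac1{200\Delta\log^2A}.$$
In Section 4, both are constants. A cell is *good* if $W/H$ and $H/W$ are at most $\eta^{-3}$. For a chain, we also require $H/W\le2/\eta$. An integer $M$ is *usable* for the cell if $2\eta^{-4}\le M\le A^{1/10}$.

A good cell with a usable $M$ satisfies
$$\eta\min\{W,H\}\ge M^4.\tag{2}$$
Moreover, a subcell of area $\psi A$, where $\eta/2\le\psi\le1$, has parameter $\eta'$ with
$$\eta'\le\min\{2,\psi^{-1/12}\}\,\eta.\tag{3}$$
Indeed, (3) is trivial for constant $\eta$. Otherwise $\eta'/\eta=(1-z)^{-2}$, where $z=\ln(1/\psi)/\ln A\le1/4$. This is at most $2$, and also at most $e^{3z}\le\psi^{-1/12}$ because $\ln A\ge36$.

### 3.2 The chain algorithm

**Lemma 3.1.** *Given a subtree or chain and a good cell with a usable $M$, we can split the piece into at most seven hubs and chains, plus possibly one leaf, and assign good cells to the hubs and chains so that:*

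- *a part with a fraction $p$ of the size receives area at least $(1-8\eta)pA$;*
- *any drawings of the parts combine into a drawing of the piece, using horizontal and vertical edges.*

*When a chain is split, each resulting chain has length 2 or at most half the size. A chain of length 2 is split into two hubs.*

*Proof.* The parts receive parallel slabs of the cell. When the slabs are side by side, a part with fraction $p$ receives width $\lceil(\eta+(1-8\eta)p)W\rceil$. By (2), seven slabs and six unit gaps fit. Slabs are separated by gaps unless stated otherwise.

The *flat layout* of a chain lists the slabs from left to right as follows.

- **If $m\le5$:** the turned hub of $u_2$, the hub of $u_1$, and then the turned hubs of $u_3,\ldots,u_m$. The first two slabs share a side, which is the edge $u_1u_2$. The rest of the path runs along the bottom.
- **If $m\ge6$:** the chain $u_1\cdots u_{i-1}$, the turned hub of $u_i$, the hub of $u_{i+1}$, and the chain $u_{i+2}\cdots u_m$. The middle slabs share a side, which is the edge $u_iu_{i+1}$. The edge $u_{i-1}u_i$ runs along the bottom, and $u_{i+1}u_{i+2}$ along the top. We take $i\in[3,m-3]$ as close as possible to the weighted median of the hubs. Then each of the two chains has length 2 or at most half the size.

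If $W\ge H$ or $m\le3$, use the flat layout. Otherwise, stack slabs from top to bottom: the hub of $u_1$, the transposed flat layout of $u_2\cdots u_{m-1}$, and the turned hub of $u_m$. Put the first and last slabs flush with the top and bottom. The edge $u_1u_2$ runs down the left side, and $u_{m-1}u_m$ runs down the right side.

For a subtree with heavy path $u_1\cdots u_m$, transpose so that $W\ge H$. If $m\ge3$, place the hub of $u_1$ at the left end, followed by the chain $u_2\cdots u_m$, and join them along the top. If $m=2$, give the whole cell to the hub of $u_1$ and put the leaf $u_2$ at the top right corner. The case $m=1$ is trivial.

It remains to check that the slabs are good. Suppose the longer side, say $W$, is divided. A slab of width $\psi W$ has $\psi\ge\eta$, so by (3),
$$\psi W/H\le\psi\eta^{-3}\le\eta'^{-3},\qquad H/(\psi W)\le1/\eta\le2/\eta'.$$
The shorter side is divided only for a chain with $m\le3$. Then all parts are hubs, and their aspect ratios are at most $2/\eta^2\le8/\eta'^2\le\eta'^{-3}$. ∎

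### 3.3 The hub algorithm

For a given $M$, the *row slopes* are
$$\sigma_1=1/M,\qquad\sigma_j=1/(M^2j^2)\quad(2\le j\le q).$$

**Lemma 3.2.** *Take a good cell with $W\ge H$, a usable $M$, and its top left corner at the origin. Let $\eta\le\theta\le1/2$. Given at most $q$ subtrees, with fractions $p_1\ge p_2\ge\cdots$ of their total size, we can assign them disjoint good cells in the interior, strictly to the right of $x=\theta W$, so that:*

- *cell $j$ has area at least $(1-\theta-5q\eta)p_jA$;*
- *the segment from the origin to its top left corner has slope $\sigma_j$, and meets the assigned cells only at that corner.*

*Proof.* Give cell $j$ width $W_j=\lceil(\eta+(1-\theta-4q\eta)p_j)W\rceil$ and height $H'=\lceil(1-\eta)H\rceil$. This gives the area bound. Put its corner at $(x_j,\sigma_jx_j)$, where $x_j$ is the least multiple of $1/\sigma_j$ exceeding $x_{j-1}+W_{j-1}$, or exceeding $\theta W$ if $j=1$.

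Since $1/\sigma_j\le M^3$, inequality (2) shows that the row ends by $x=(1-2q\eta)W$. Also $\sigma_jx_j\le W/M\le\eta H/2$, so the cells fit vertically.

All later segments pass above cell $j$ provided that $(x_j+W_j)/x_j<\sigma_j/\sigma_{j+1}$. For $j=1$, the left side is at most $1/\eta<4M$. For $j\ge2$, the widths are nonincreasing, so $x_j\ge(j-1)W_j$. The left side is then at most $j/(j-1)<(j+1)^2/j^2$.

Finally, put $\varphi=W_j/W\le1-2\eta$ and $\chi=H'/H\ge1-\eta$. Then $\varphi^3\le\chi^5$, so by (3),
$$W_j/H'\le(\varphi/\chi)\eta^{-3}\le(\varphi\chi)^{1/4}\eta^{-3}\le\eta'^{-3}.$$
Also $H'/W_j\le1/\eta$. Hence the cells are good. ∎

### 3.4 The general algorithm

Start with the whole tree in a square cell. Apply Lemma 3.1 to subtrees and chains. Apply Lemma 3.2 with $\theta=\eta$ to the light subtrees of each hub, transposing first if needed.

**Fact 3.3.** *Along any path of this recursion, the size halves within every seven steps.*

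*Proof.* A step from a chain halves the size or leads to a hub or a chain of length 2. The latter leads to a hub, and a hub leads to a subtree. So within three steps, the size halves or we reach a subtree. From a subtree, within four steps, we reach a chain of at most half its size or one of the light subtrees along its heavy path. ∎

**Theorem 3.4.** *For every integer $t\ge1$, every tree has a drawing with at most $2\Delta t$ slopes and with width and height $\sqrt n\,(\Delta\log^{(t)}n)^{O(1)}$. The implied constant is absolute.*

*Proof.* Assume $\Delta\le n$. For a large absolute constant $c$, let
$$M_1=\lceil(\Delta\log n)^c\rceil,\qquad M_{i+1}=\lceil(\Delta\log M_i)^c\rceil.$$
Induction gives $M_i\le(\Delta\log^{(i)}n)^{c^2}$. Start with a square of area between $2M_t^{10}n$ and $8M_t^{10}n$.

Call the area of a cell divided by the size of its piece the *allowance*. A step multiplies the allowance by at least
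$$1-8\Delta\eta=1-\frac1{25\log^2A}.$$
While the allowance is at least 2, we have $\log A\ge1+\log(\text{size})$. By Fact 3.3, the losses along a recursion path therefore sum to at most $\frac7{25}\sum_{i\ge1}i^{-2}<\frac12$. So the allowance never drops below $M_t^{10}$.

For a cell of area $A$, use $M=M_i$ for the least $i\le t$ with $M_i^{10}\le A$. If $i>1$, then $\log A<10\log M_{i-1}$. If $i=1$, then $\log A=O(c^2\log n)$. In both cases $2(200\Delta\log^2A)^4\le M_i$ for large $c$, so $M_i$ is usable.

Each $M_i$ contributes at most $\Delta-2$ row slopes and their reciprocals. The only other slopes are horizontal and vertical. ∎

Taking $t=1$ and $t=\log^*n$ gives:

**Corollary 3.5.** *Every tree has a drawing with $2\Delta$ slopes and area $n(\Delta\log n)^{O(1)}$, and a drawing with $O(\Delta\log^*n)$ slopes and area $\Delta^{O(1)}n$.*

*Remark.* Can the $\log^*n$ factor be removed? Our algorithm leaves the thin wedges between the edges of a row empty. With a fixed set of slopes, these take a constant fraction of the area at every level.

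## 4 Drawings with $(1+\varepsilon)\Delta$ Slopes

The previous algorithm needs two slopes per child because rows run in two directions. We now use rows only for the $q$ largest light subtrees of each hub. The others are small enough that we can afford to waste a constant factor on them.

### 4.1 Preliminaries

Fix $\varepsilon,\gamma\in(0,1)$, and choose constants in the following order:

- $\tau\in(0,1/2)$ with $(1-2\tau)^7\ge2^{-\gamma}$;
- a large $q$, and then $\eta=\tau/(30q)$ and $M=\lceil2\eta^{-4}\rceil$;
- a large $Q\ge\max\{q,32\}$, then a large $\Delta$, and finally a large $C\ge M^{10}$.

Let $\mathcal R$ be the set of integer powers of 8 in $[4\eta^3,1/(4\eta^3)]$. For $\rho\in\mathcal R$, put
$$\Lambda(L,\rho)=\Big\{\rho\,\frac{3L+j}{3L-j}\ :\ j=-L,\ldots,L\Big\}.$$
These $2L+1$ slopes lie in $[\rho/2,2\rho]$, and consecutive ones differ by at least $\rho/(3L)$.

We use the following slopes:

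- horizontal, vertical, the $q$ row slopes, and their reciprocals;
- $\Lambda(Q,\rho)$ for every $\rho\in\mathcal R\setminus\{1\}$;
- $\Lambda(L_0,1)$, where $L_0=\lceil(\frac12+\frac\varepsilon4)\Delta\rceil$.

This set is closed under reciprocals. Its size is $(1+\varepsilon/2)\Delta+O_{\varepsilon,\gamma}(1)\le(1+\varepsilon)\Delta$.

We will prove two properties for every subtree of size $N$.

**(a)** It can be drawn in any good cell of area at least $2CN^{1+\gamma}$.

**(b)** For every $\rho\in\mathcal R$, every $\sigma\in[\rho/2,2\rho]$, and either side of the line $y=\sigma x$, it can be drawn with its root at the origin and everything else strictly on that side. The drawing lies in $|x|\le w$, $|y|\le\rho w$, where $\rho w^2=25CN^{1+\gamma}$.

We take $C$ large enough that every such $w$ exceeds the denominators of all our slopes.

### 4.2 The improved hub algorithm

**Lemma 4.1.** *Let $0<\xi\le1$ and $\xi L\ge8$. Suppose $m$ subtrees satisfy (b), with values $w_1,\ldots,w_m$ for a given $\rho$. Take a run of at least $m+\xi L$ consecutive slopes from one of our sets $\Lambda(L,\rho)$. Then the subtrees can be attached to the origin by edges with these slopes. The drawing lies in the rightward sector between the first and last slopes of the run, with $x\le2X$, where*
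$$X=36\,\xi^{-1}Z,\qquad Z=\Big(\sum w_i^2\Big)^{1/2}.$$

*Proof.* Sort the subtrees by decreasing $w_i$, and give each an interval of length $4w_i$. Pack these intervals greedily into copies of $[X,2X]$, called *shelves*. Every shelf but the last is more than half full.

Within a shelf, assign consecutive slopes that increase from right to left. Put each root at a grid point of its ray, so that the $x$-range of its drawing is interior to its interval. Draw the subtree on the side $y>\sigma x$ of its own edge. It then avoids the edges of smaller slope. The edges of larger slope in the same shelf end to its left. So each shelf is free of crossings.

Let $w^*$ be the largest $w_i$ in a shelf. Every point of a subtree attached with slope $\sigma$ has $y/x\le\sigma+3\rho w^*/X$. Hence, by skipping $\lceil9Lw^*/X\rceil$ slopes after each shelf, we confine the shelves to disjoint sectors.

It remains to count the skipped slopes. For any shelf but the last, the sum of $4w_i^2$ is at least $X/2$ times the $w^*$ of the next shelf. Thus
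$$\sum w^*\le Z+8Z^2/X\le2Z.$$
The number of shelves is at most
$$1+8\sum w_i/X\ \le\ 1+\xi\sqrt{2L+1}/4\ \le\ \xi L/2.$$
So at most $18LZ/X+\xi L/2=\xi L$ slopes are skipped. ∎

**Lemma 4.2.** *Let $1\le W/H\le\eta^{-3}$ and $WH\ge CN^{1+\gamma}$. Consider at most $\Delta$ subtrees, of sizes $n_1\ge n_2\ge\cdots$ and total size at most $N$, all satisfying (b). Let $\ell$ be a line through the origin that is vertical or has positive slope.*

*Then the subtrees with index $i>q$ can be attached to the origin inside $[-\tau W,\tau W]\times[-\tau H,\tau H]$. Every point of the drawing other than the origin has $2\eta^3\le y/x\le2$, and lies strictly on the side of $\ell$ containing the positive $x$-axis.*

*Proof.* Let $\rho$ be the least power of 8 that is at least $4H/W$, or $1/8$ if that is smaller. Then $\rho\in\mathcal R$ and $H/(8W)\le\rho\le32H/W$.

For the subtrees with $q<i\le Q$, use $\Lambda(Q,\rho)$ and $\xi=1/4$. For those with $i>Q$, use $\Lambda(L_0,1)$ and $\xi=\varepsilon/8$. The two sets occupy disjoint ranges of slopes.

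Split each set into the run of slopes smaller than the slope of $\ell$ and the run of larger ones. Apply Lemma 4.1 to both runs, turning the drawing for the second. Both drawings then lie on the required side of $\ell$. Together the two runs accommodate at least $2L(1-\xi)-2$ subtrees. This is at least $Q$ for the first set and at least $\Delta$ for the second.

Since $n_i\le N/i$, the first group has
$$Z^2\le25q^{-\gamma}WH/\rho\le200q^{-\gamma}W^2.$$
Its drawing therefore has $|x|=O(q^{-\gamma/2}W)$ and $|y|=O(q^{-\gamma/2}H)$, with absolute constants. The second group has
$$Z^2\le25Q^{-\gamma}WH\le25Q^{-\gamma}\eta^{-3}H^2,$$
so its drawing has $|x|,|y|=O(\varepsilon^{-1}\eta^{-3/2}Q^{-\gamma/2}H)$. Both fit if $q$, and then $Q$, are large enough. ∎

### 4.3 The improved general algorithm

**Theorem 4.3.** *For all $\varepsilon,\gamma\in(0,1)$ and every sufficiently large constant $\Delta$, every tree has a drawing with at most $(1+\varepsilon)\Delta$ slopes and area $O(n^{1+\gamma})$.*

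*Proof.* We prove (a) and (b) together by induction on $N$. Both are trivial for $N=1$.

For (a), run the algorithm of Section 3.4, changing only the treatment of hubs. Transpose the cell of a hub so that $W\ge H$. Give cells to its $q$ largest light subtrees by Lemma 3.2 with $\theta=\tau$, and continue the recursion on them. Attach the others by Lemma 4.2 with $\ell$ vertical; they satisfy (b) by induction. The two constructions do not interfere, because the row's cells lie beyond $x=\tau W$ and its edges have slope at most $1/M<2\eta^3$.

Each step multiplies the allowance by at least $1-2\tau$. After $j$ steps, the size is at most $N2^{-\lfloor j/7\rfloor}$ by Fact 3.3, while the allowance is at least
$$2CN^\gamma(1-2\tau)^j\ \ge\ C\big(N2^{-\lfloor j/7\rfloor}\big)^\gamma.$$
So a piece of size $N'$ always has area at least $CN'^{\,1+\gamma}$. This is the hypothesis of Lemma 4.2, and it also makes $M$ usable.

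For (b), by transposing and turning we may assume that $\rho\le1$ and that the required side contains the positive $x$-axis. Put
$$H=\Big\lceil\sqrt{\tfrac32\rho\,CN^{1+\gamma}}\Big\rceil,\qquad W=4H/\rho.$$
The $W\times H$ cell is good. We have $WH\ge6CN^{1+\gamma}$, and $\rho W^2\le25CN^{1+\gamma}$ for large $C$, so $W\le w$.

Consider the subtrees at *all* children of the root. Apply Lemma 3.2 with $\theta=1/2$ to the $q$ largest. One of size $n_j$ receives area at least $\frac13(n_j/N)WH\ge2Cn_j^{1+\gamma}$, so it can be drawn by (a). These cells have $x>W/2$ and $y<H=\rho W/4$, and hence lie in $y<\sigma x$. So do the edges leading to them.

Attach the remaining subtrees by Lemma 4.2, with $\ell$ the line $y=\sigma x$. As before, the two constructions do not interfere. Everything lies in $|x|\le W$, $|y|\le H$, which proves (b).

The theorem follows by applying (a) to the whole tree in a square cell. ∎

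Since $A(n,\Delta,k)$ is nonincreasing in $k$, Corollary 2.4 and Theorems 2.5 and 4.3 give:

**Corollary 4.4.** *As $\Delta\to\infty$, the exponent $\alpha(\Delta,\lceil\kappa\Delta\rceil)$ tends to 2 for every $\kappa\in[1/2,1)$, and to 1 for every $\kappa>1$.*

*Remarks.* The slopes in Theorems 2.5 and 4.3 do not depend on the tree or on $n$. Two questions remain about the transition. What happens when $k=\Delta\pm o(\Delta)$? And what is the least $k$ for which $\alpha(\Delta,k)$ is exactly 1? By Corollaries 2.4 and 3.5, it lies between $\Delta-8\Delta^{3/4}$ and $2\Delta$.
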